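\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

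\title{Singular Cartan matrices without a pivotal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Lorenz and of Etingof and Ostrik, a non-semisimple finite tensor category has singular Cartan matrix whenever its double dual functor is isomorphic to the identity. We study whether this hypothesis can be dropped. We show that if the Cartan matrix is invertible, then every exact module category has the Hochschild homology of a semisimple algebra. In characteristic zero, this removes the hypothesis as soon as one non-simple block admits a positive grading, which need not respect the tensor product. In any characteristic, we construct a non-trivial local coideal subalgebra in every Hopf algebra with infinite automorphism group, and so remove the hypothesis for these Hopf algebras too. The question remains open in full generality.
\end{abstract}

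\tableofcontents

\section{Introduction}

In this paper, we prove that the Cartan matrix of a finite tensor category is singular in several situations where no quantum dimension is available. We work over an algebraically closed field $k$, and `singular' means that the determinant vanishes in $k$. The problem is the following.

\begin{question}\label{question}
Is the Cartan matrix of every non-semisimple finite tensor category singular?
\end{question}

The answer is positive if the double dual is isomorphic to the identity as an additive functor \cite{Lor,EO}. To our knowledge, the question is open without this hypothesis, even for Hopf algebras in characteristic zero. We do not settle it in full. We give a general obstruction to invertibility, and use it to answer the question for large classes of categories, with no assumption on the double dual.

In Section \ref{action} we prove the obstruction:

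\begin{theorem}[\ref{obstruction}]
Let $\C$ be a finite tensor category with invertible Cartan matrix, and let $A\text{-mod}$ be an exact $\C$-module category. Then $\HH_n(A)=0$ for all $n>0$, and $\rad A\subset[A,A]$.
\end{theorem}

This applies in particular to $\C$ itself. Its conclusion concerns only the underlying algebra, so it can be tested with structures that ignore the tensor product.

\begin{theorem}[\ref{graded-th}]
Suppose that $\operatorname{char}k=0$, and that some exact $\C$-module category, for instance $\C$, has a non-simple block which admits a positive grading. Then the Cartan matrix of $\C$ is singular.
\end{theorem}

For a Hopf algebra, the coideal subalgebras give further exact module categories. We produce suitable ones by a structure theorem, valid in every characteristic.

\begin{theorem}[\ref{local-th}, \ref{family-th}]
Let $H$ be a finite-dimensional Hopf algebra. Suppose that $H$ has a Hopf filtration with non-zero negative part, or that there are infinitely many Hopf algebra maps $H'\to H$ for some finite-dimensional Hopf algebra $H'$. Then $H$ has a local left coideal subalgebra $R\neq k$.
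\end{theorem}

Together with an argument for skew-primitive elements, this gives:

\begin{theorem}[\ref{hopf-cor}, \ref{skew-th}]
The Cartan matrix of a finite-dimensional Hopf algebra $H$ is singular in each of the following cases:
\begin{itemize}
\item $H$, or one of its Hopf subalgebras, has infinitely many Hopf algebra automorphisms;
\item $H$ has a non-zero nilpotent Hopf ideal;
\item $\operatorname{char}k=0$ and $H$ has a non-trivial skew-primitive element.
\end{itemize}
\end{theorem}

\subsection{Survey of previous literature}

For a finite group in characteristic $p$, Brauer showed that the Cartan determinant is a power of $p$, and it equals $1$ only when the group algebra is semisimple. Lorenz \cite{Lor} proved that the Cartan matrix of a non-semisimple Hopf algebra is singular provided that $S^2$ is inner. Etingof and Ostrik extended this to finite tensor categories with an isomorphism of additive functors $\id\cong(-)^{**}$; see \cite[Theorem 2.16]{EO} and \cite[Theorem 6.6.1]{EGNO}. The hypothesis holds for pivotal and for braided categories. It fails in basic examples, such as the dual of the small quantum group of $\mathfrak{sl}_2$. Recently, the ideal of the Grothendieck ring spanned by the projective classes has played a central role in the classification of tensor categories of prime dimension \cite{EGNO26}, where it is studied after passing to a pivotal category.

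Our tools from the theory of algebras are known. Transfer maps in Hochschild homology were developed by Bouc \cite{Bou}. Koenig, Liu and Zhou \cite{KLZ} used their behaviour on projective bimodules to study stable equivalences. Igusa \cite{Igu} related the graded Cartan determinant to cyclic homology, and Bergh and Madsen \cite{BM} applied his formula to Han's conjecture \cite{Han}. The detection of self-extensions by traces goes back to Lenzing; see \cite{ILP}.

The construction in Section \ref{filtrations} is modelled on the parabolic subgroup and the unipotent radical attached to a cocharacter of an algebraic group \cite[\S 2.1]{CGP}. For a non-negatively graded Hopf algebra, it gives the algebra of coinvariants in Radford's biproduct decomposition \cite{Rad}. For a filtration with both signs, no Hopf algebra projection is given in advance. We overcome this with Skryabin's theorem that coideal subalgebras are Frobenius \cite{Skr}.

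\subsection{Intuition and outline of results}

The Cartan matrix is singular exactly when the unit object is not a linear combination of projectives in the Grothendieck ring. The argument of Etingof and Ostrik certifies this with a quantum dimension, which is additive, is non-zero on the unit, and vanishes on projectives. Without an isomorphism to the double dual there is no such number.

We replace the number by an operator. An object $X$ acts on a module category by an exact functor, and hence acts on its Hochschild homology. This needs no pivotal structure and is additive in $X$. The unit acts by the identity, while projectives act by zero on everything that comes from the radical. So we only have to find one exact module category in which the radical contributes something. Table \ref{table} lists our choices.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c||}
\hline
Hypothesis & Test algebra & Contribution of the radical\\
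\hline\hline
Positive grading & the graded block & detected by Igusa's formula\\
Infinite family of Hopf maps & a local coideal subalgebra & in $\HH_0$\\
Skew-primitive element & a commutative coideal subalgebra & in $\HH_0$\\
\hline
\end{tabular}
\caption{Test algebras for the obstruction}\label{table}
\end{table}

The paper is organized as follows:
\begin{enumerate}
\item Section \ref{setup} collects background on module categories and transfer maps.
\item Section \ref{action} constructs the action on Hochschild homology and proves the obstruction.
\item Section \ref{graded} treats graded blocks.
\item Section \ref{filtrations} constructs local coideal subalgebras.
\item Section \ref{skew} treats skew-primitive elements.
\end{enumerate}

\subsection{Future directions}

By Theorem \ref{obstruction}, a negative answer to Question \ref{question} would give a non-semisimple self-injective algebra with no Hochschild homology in positive degrees. In characteristic zero, a positive answer would follow from Theorem \ref{graded-th} if every non-semisimple finite tensor category had a non-simple block with a positive grading. We do not know whether this is so. A smaller case that our arguments do not cover in general is that of Hopf algebras whose coradical is a non-cocommutative Hopf subalgebra.

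\subsection{Conventions and notation}

The field $k$ is algebraically closed, of any characteristic unless stated otherwise. Algebras, Hopf algebras and modules over $k$ are finite-dimensional. We follow \cite{EGNO} for tensor categories and \cite{Mon} for Hopf algebras, and write $\Delta(x)=x_1\otimes x_2$. We denote by $\rad A$ the Jacobson radical of $A$, and by $[A,A]$ the linear span of the commutators, so that $\HH_0(A)=A/[A,A]$.

\section{Setup}\label{setup}

\subsection{The Cartan matrix}

Let $\C$ be a finite tensor category, with simple objects $L_i$ and projective covers $P_i$. Its Cartan matrix has entries $[P_i:L_j]$, the coordinates of the classes $[P_i]$ in $\Gr(\C)\otimes k$. If this matrix is invertible, the $[P_i]$ form a basis. In that case there are $c_i\in k$ with
\begin{equation}\label{unit}
[\unit]=\sum_i c_i[P_i]\qquad\text{in }\Gr(\C)\otimes k.
\end{equation}

\subsection{Exact module categories and coideal subalgebras}

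A finite $\C$-module category $\M$ is \textbf{exact} if $P\otimes M$ is projective for every projective $P\in\C$ and every $M\in\M$. The category $\C$ is exact over itself. Projective objects in an exact module category are injective \cite[Corollary 7.6.4]{EGNO}. So if $\M\simeq A\text{-mod}$, the algebra $A$ is self-injective.

A \textbf{left coideal subalgebra} of a Hopf algebra $H$ is a subalgebra $K$ with $\Delta(K)\subset H\otimes K$. We use the following result of Skryabin \cite[Theorem 6.1]{Skr}, in its left-handed form.

\begin{prop}\label{skryabin}
A left coideal subalgebra $K\subset H$ is a Frobenius algebra. Moreover, let $M$ be a left $K$-module with a left $H$-coaction $\delta$ satisfying $\delta(xm)=\Delta(x)\delta(m)$ for $x\in K$ and $m\in M$. Then $M$ is free over $K$.
\end{prop}

\begin{corol}\label{coideal-exact}
$K\text{-mod}$ is an exact module category over $\Rep H$.
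\end{corol}

\begin{proof}
The algebra $K$ acts on $V\otimes M$ through $\Delta$. For $V=H$, the coaction $\Delta\otimes\id_M$ satisfies the condition of Proposition \ref{skryabin}, so $H\otimes M$ is free. Every projective $H$-module is a summand of a free one.
\end{proof}

\subsection{Transfer maps in Hochschild homology}

\begin{definition}
An algebra $A$ is \textbf{Hochschild trivial} if $\HH_n(A)=0$ for all $n>0$ and $\rad A\subset[A,A]$.
\end{definition}

The second condition says that $\dim\HH_0(A)$ is the number of simple modules. So the property is Morita invariant, and it holds for $A$ if and only if it holds for each block of $A$.

Let $B$ be an $A$-bimodule which is projective as a right module. Choose a dual basis, that is, elements $b_j\in B$ and right $A$-linear maps $\beta_j\colon B\to A$ with $b=\sum_j b_j\beta_j(b)$ for all $b$. Put $m_{ij}(a)=\beta_i(ab_j)$. Then $m(aa')=m(a)m(a')$ as matrices over $A$, and
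\begin{equation}\label{transfer}
a_0\otimes\dots\otimes a_n\longmapsto\sum_{i_0,\dots,i_n} m_{i_0i_1}(a_0)\otimes m_{i_1i_2}(a_1)\otimes\dots\otimes m_{i_ni_0}(a_n)
\end{equation}
is an endomorphism of the Hochschild complex. The induced map
$$\tr_B\colon\HH_*(A)\to\HH_*(A)$$
does not depend on the dual basis \cite{Bou,KLZ}. The next properties are also known; we include the short proofs.

\begin{lemma}\label{transfer-lemma}
\leavevmode
\begin{enumerate}
\item $\tr_A=\id$.
\item If $0\to B'\to B\to B''\to0$ is an exact sequence of bimodules that are projective on the right, then $\tr_B=\tr_{B'}+\tr_{B''}$.
\item If $B$ is a projective bimodule, then $\tr_B$ vanishes on $\HH_n(A)$ for $n>0$, and on the image of $\rad A$ in $\HH_0(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $b_1=1$ and $\beta_1=\id$.

For (2), split the sequence as right modules, and take the union of dual bases of $B'$ and $B''$. Since $B'$ is a left submodule, $m_{ij}=0$ whenever $i$ belongs to $B''$ and $j$ to $B'$. A cyclic sequence of indices containing both kinds contains such a consecutive pair. So only the two diagonal blocks contribute to \eqref{transfer}.

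For (3), by (2) we may assume that $B=Ae\otimes fA$ for non-zero idempotents $e,f$. Let $u_j$ be a basis of $Ae$, and take $b_j=u_j\otimes f$ and $\beta_j=u_j^*\otimes\id$. Then $m_{ij}(a)=u_i^*(au_j)f$. So \eqref{transfer} lands in the subcomplex spanned by the tensors $f\otimes\dots\otimes f$. This is the Hochschild complex of $k$, which is acyclic in positive degrees. In degree zero, $a$ is sent to $\Tr(a|_{Ae})f$, which is zero for $a\in\rad A$.
\end{proof}

\section{Construction of the action}\label{action}

Fix a finite tensor category $\C$ and an exact module category $\M=A\text{-mod}$.

\subsection{Assignment to objects}

For $X\in\C$, let $B_X:=X\otimes A$, where $A$ is the left regular module. The right multiplications of $A$ make $B_X$ a bimodule. The functor $X\otimes-$ is exact, so it is isomorphic to $B_X\otimes_A-$, and $B_X$ is projective on the right. We define
$$\tau(X):=\tr_{B_X}\in\End_k(\HH_*(A)).$$

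\subsection{Checking the relations}

\begin{lemma}\label{projective-bimodule}
If $P\in\C$ is projective, then $B_P$ is a projective bimodule.
\end{lemma}

\begin{proof}
Since $k$ is algebraically closed, the simple bimodules are the $U\otimes T$, with $U$ a simple left module and $T$ a simple right module. As $B_P$ is projective on the right, we have
$$\Tor_1^{A\otimes A^{op}}(B_P,U\otimes T)\cong\Tor_1^A(T,B_P\otimes_AU).$$
The module $B_P\otimes_AU\cong P\otimes U$ is projective, by exactness of $\M$. So this group vanishes for all $U$ and $T$, and $B_P$ is projective.
\end{proof}

\begin{theorem}\label{obstruction}
If the Cartan matrix of $\C$ is invertible, then $A$ is Hochschild trivial.
\end{theorem}

\begin{proof}
The functor $X\mapsto B_X$ is exact. By Lemma \ref{transfer-lemma}(2), $\tau$ therefore extends to a linear map on $\Gr(\C)\otimes k$. By Lemma \ref{transfer-lemma}(1), $\tau(\unit)=\id$. Applying $\tau$ to \eqref{unit} gives
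$$\id=\sum_i c_i\,\tau(P_i).$$
By Lemmas \ref{projective-bimodule} and \ref{transfer-lemma}(3), the right side vanishes on $\HH_n(A)$ for $n>0$, and on the image of $\rad A$ in $\HH_0(A)$. Hence all of these spaces are zero.
\end{proof}

The condition in degree zero is already useful.

\begin{corol}\label{loop}
If $\Ext^1_\M(U,U)\neq0$ for a simple object $U$ of some exact module category $\M$, then the Cartan matrix of $\C$ is singular.
\end{corol}

\begin{proof}
Write the action of $a\in A$ on a non-split self-extension of $U$ as
$$\begin{pmatrix}r(a)&d(a)\\0&r(a)\end{pmatrix}.$$
Then $d(aa')=r(a)d(a')+d(a)r(a')$, so $\Tr\circ\, d$ vanishes on $[A,A]$. The extension is not semisimple, so $d(\rad A)\neq0$. The map $r\colon A\to\End_k(U)$ is surjective and kills $\rad A$. It follows that $d(\rad A)$ is a two-sided ideal of $\End_k(U)$, and hence is all of it. Thus $\Tr\circ\, d$ does not vanish on $\rad A$, and $A$ is not Hochschild trivial.
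\end{proof}

\section{Graded blocks}\label{graded}

In this section $\operatorname{char}k=0$.

\begin{definition}
An algebra \textbf{admits a positive grading} if it is Morita equivalent to a graded algebra $A=\bigoplus_{d\geq0}A_d$ with $A_0$ semisimple.
\end{definition}

Koszul algebras, monomial algebras and algebras with radical cube zero all admit one. Cutting by an idempotent of $A_0$, we may assume that $A_0=ke_1\oplus\dots\oplus ke_r$. Then $\rad A=A_{>0}$. The graded Cartan matrix has entries
$$C_{ij}(t)=\sum_d\dim(e_iA_de_j)\,t^d,$$
and $C(0)$ is the identity matrix.

Cyclic homology inherits the grading. For $d>0$, the component $\HC_n(A)_d$ is non-zero for only finitely many $n$. Igusa's formula \cite{Igu} (see also \cite{BM}) states that
\begin{equation}\label{igusa}
\sum_{d>0}\sum_{n\geq0}(-1)^n\dim\HC_n(A)_d\;t^d=\sum_{m\geq1}\frac{\varphi(m)}{m}\log\det C(t^m),
\end{equation}
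where $\varphi$ is Euler's function. The next lemma is a variant of the argument of \cite{BM}.

\begin{lemma}\label{graded-lemma}
If such an $A$ is self-injective and not semisimple, then it is not Hochschild trivial.
\end{lemma}

\begin{proof}
Let $a_i$ be the top degree of $e_iA$. The linear dual of $e_iA$ is a graded left module which is indecomposable and injective, hence projective. It is therefore a shift of $Ae_{\sigma(i)}$, for a permutation $\sigma$. Its generator lies in its lowest degree $-a_i$, so
$$C_{ij}(t)=t^{a_i}\,C_{j\sigma(i)}(t^{-1}).$$
Taking determinants, we get
$$\det C(t)=\pm\, t^{a_1+\dots+a_r}\det C(t^{-1}).$$
As $A\neq A_0$, the exponent is positive, so $\det C(t)\neq1$.

Write $\det C(t)=1+ct^d+(\text{higher terms})$, with $c\neq0$. The coefficient of $t^d$ on the right side of \eqref{igusa} is $c$. Hence $\HC_n(A)_d\neq0$ for some $n$, which we take to be minimal. Connes' exact sequence \cite[Theorem 2.2.1]{Lod} contains
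$$\HH_n(A)_d\to\HC_n(A)_d\to\HC_{n-2}(A)_d=0,$$
so $\HH_n(A)_d\neq0$. If $n>0$, we are done. If $n=0$, then $A_d\not\subset[A,A]$, although $A_d\subset\rad A$.
\end{proof}

\begin{theorem}\label{graded-th}
If some exact $\C$-module category has a non-simple block which admits a positive grading, then the Cartan matrix of $\C$ is singular.
\end{theorem}

\begin{proof}
The block is self-injective and not semisimple, so it is not Hochschild trivial by Lemma \ref{graded-lemma}. Now apply Theorem \ref{obstruction}.
\end{proof}

This gives a restriction on finite Nichols algebras over any fusion category, pivotal or not.

\begin{corol}
Let $\D$ be a fusion category, and let $R=\bigoplus_{d\geq0}R_d$ be a graded Hopf algebra in its Drinfeld center, with $R_0=\unit$ and $R\neq\unit$. Then $[R]$ is a zero divisor in $\Gr(\D)$.
\end{corol}

\begin{proof}
The left $R$-modules in $\D$ form a finite tensor category $\C$, by the usual bosonization construction \cite{Maj}. The ideal $R_{>0}$ is nilpotent. So the simple objects of $\C$ are the simple objects $X$ of $\D$, and their projective covers are the $R\otimes X$. The Cartan matrix is thus the matrix of left multiplication by $[R]$.

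The endomorphism algebra of $\bigoplus_XR\otimes X$ is $\bigoplus_{X,Y}\Hom_\D(X,R\otimes Y)$. It is graded by the degree in $R$, with semisimple degree zero part and non-zero positive part. So Theorem \ref{graded-th} applies.
\end{proof}

\section{From filtrations to local coideal subalgebras}\label{filtrations}

In this section the characteristic is arbitrary.

\begin{definition}
A \textbf{Hopf filtration} of $H$ is an increasing family of subspaces $F_i$, $i\in\mathbb{Z}$, which is $0$ for $i\ll0$ and $H$ for $i\gg0$, such that
$$1\in F_0,\qquad F_iF_j\subset F_{i+j},\qquad\Delta(F_i)\subset\sum_{a+b=i}F_a\otimes F_b,\qquad\varepsilon(F_{-1})=0.$$
Its \textbf{negative part} is $F_{-1}$.
\end{definition}

\subsection{The Levi quotient}

Fix a Hopf filtration, and define
$$K:=\{x\in H:\Delta(x)\in H\otimes F_0\},\qquad I:=K\cap F_{-1},\qquad L:=K/I.$$
Since $F_0$ is a subalgebra, so is $K$. Applying $\varepsilon\otimes\id$ shows that $K\subset F_0$. For $x\in K$ we have
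$$(\id\otimes\Delta)\Delta(x)=(\Delta\otimes\id)\Delta(x)\in H\otimes H\otimes F_0,$$
so $\Delta(x)\in H\otimes K$. Thus $K$ is a left coideal subalgebra, and $I$ is a nilpotent ideal of $K$.

Let $\pi\colon K\to L$ be the projection, and consider the algebra map
$$\rho:=(\id\otimes\pi)\Delta\colon K\to H\otimes L.$$
Coassociativity of $\Delta$ gives the identity
\begin{equation}\label{coass}
(\Delta\otimes\id)\rho=(\id\otimes\rho)\Delta\qquad\text{on }K.
\end{equation}

\begin{lemma}\label{rho-lemma}
For every $i$, we have $\rho(K\cap F_i)\subset(K\cap F_i)\otimes L$.
\end{lemma}

\begin{proof}
Choose a basis $h_j$ of $H$ and integers $a_j$ such that each $F_i$ is spanned by the $h_j$ with $a_j\leq i$. For $x\in K\cap F_i$, write $\Delta(x)=\sum_jh_j\otimes y_j$. Then $y_j\in K\cap F_{i-a_j}$, so $y_j\in I$ whenever $a_j>i$. Hence $\rho(x)\in F_i\otimes L$.

In particular $\rho(K)\subset F_0\otimes L$. So the right side of \eqref{coass} takes values in $H\otimes F_0\otimes L$. By the definition of $K$, this means that $\rho(K)\subset K\otimes L$.
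\end{proof}

Taking $i=-1$, we see that $\rho$ induces an algebra map $\Delta_L\colon L\to L\otimes L$. The counit of $H$ induces $\varepsilon_L\colon L\to k$. Applying $\id\otimes\pi\otimes\id$ to \eqref{coass} gives
$$(\rho\otimes\id)\rho=(\id\otimes\Delta_L)\rho.$$
We also have $(\id\otimes\varepsilon_L)\rho=\id$ and $(\varepsilon\otimes\id)\rho=\pi$. So $L$ is a bialgebra, and $K$ is a right $L$-comodule algebra.

In general $L$ is neither a Hopf subalgebra nor a Hopf quotient of $H$, so it does not inherit an antipode. The next lemma is the main point of the construction.

\begin{lemma}\label{levi}
$L$ is a Hopf algebra.
\end{lemma}

\begin{proof}
Consider the map
$$\beta\colon K\otimes K\to H\otimes K,\qquad x\otimes y\mapsto x_1\otimes x_2y.$$
It is injective, because the same formula defines a bijection of $H\otimes H$. It is right $K$-linear for multiplication in the second factor. Its source is a free $K$-module, and so is an injective module, since $K$ is Frobenius (Proposition \ref{skryabin}). Therefore $\beta$ has a $K$-linear retraction, and it stays injective after applying $-\otimes_KL$.

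The resulting map is
$$K\otimes L\to H\otimes L,\qquad x\otimes b\mapsto\rho(x)(1\otimes b).$$
By Lemma \ref{rho-lemma}, it takes values in $K\otimes L$ and preserves $I\otimes L$. An injective endomorphism of a finite-dimensional space is bijective, and induces a bijection on the quotient by any invariant subspace. Hence $a\otimes b\mapsto\Delta_L(a)(1\otimes b)$ is a bijection of $L\otimes L$. For a bialgebra, this is equivalent to the existence of an antipode.
\end{proof}

\begin{theorem}\label{local-th}
If $F_{-1}\neq0$, then
$$R:=\{x\in K:\rho(x)=x\otimes1\}$$
is a local left coideal subalgebra of $H$, and $R\neq k$.
\end{theorem}

\begin{proof}
We check the four properties in turn.
\begin{itemize}
\item $R$ is a subalgebra, because $\rho$ is an algebra map.

\item For $x\in R$, equation \eqref{coass} gives $(\id\otimes\rho)\Delta(x)=\Delta(x)\otimes1$. So $\Delta(x)\in H\otimes R$.

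\item Applying $\varepsilon\otimes\id$ to $\rho(x)=x\otimes1$ gives $x-\varepsilon(x)1\in I$. Since $I$ is nilpotent, $R$ is local.

\item Let $M=F_{-N}$ be the lowest non-zero term of the filtration, so that $N\geq1$. We have
$$\Delta(M)\subset\sum_{a\geq-N}F_a\otimes F_{-N-a}\subset H\otimes F_0,$$
so $M\subset I$. Next, $MK\subset M$ and $MI\subset F_{-N-1}=0$, so $M$ is a right $L$-module. It is a right $L$-comodule by Lemma \ref{rho-lemma}. As $\rho$ is multiplicative, $M$ is a Hopf module over $L$.

By Lemma \ref{levi}, the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mon} applies, and gives $M\cong(M\cap R)\otimes L$. So $M\cap R\neq0$. Since $\varepsilon(M)=0$, we conclude that $R\neq k$.\qedhere
\end{itemize}
\end{proof}

\subsection{Families of Hopf algebra maps}

A family of maps has a pole at some point at infinity, and the order of the pole defines a filtration.

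\begin{theorem}\label{family-th}
Suppose that there are infinitely many Hopf algebra maps $H'\to H$, for some finite-dimensional Hopf algebra $H'$. Then $H$ has a local left coideal subalgebra $R\neq k$.
\end{theorem}

\begin{proof}
The Hopf algebra maps form a Zariski closed subset of $\Hom_k(H',H)$. Being infinite, this set contains an irreducible curve. Some matrix coefficient is non-constant on the curve, and so has a pole on its smooth projective model. Expand at this pole, and put $\mathcal{O}=k[[t]]$ and $\mathbb{F}=k((t))$. We obtain a map of Hopf algebras over $\mathbb{F}$,
$$g\colon H'\otimes\mathbb{F}\to H\otimes\mathbb{F},\qquad\text{with}\quad g(H'\otimes\mathcal{O})\not\subset H\otimes\mathcal{O}.$$

Let $E$ be the image of $g$. It contains the two lattices
$$\Lambda:=E\cap(H\otimes\mathcal{O}),\qquad\Lambda':=g(H'\otimes\mathcal{O}).$$
Both are Hopf algebras over $\mathcal{O}$. For $\Lambda'$ this is clear. For $\Lambda$, note that it is a direct summand of $H\otimes\mathcal{O}$, so that
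$$\Lambda\otimes_{\mathcal{O}}\Lambda=(E\otimes_{\mathbb{F}}E)\cap(H\otimes H\otimes\mathcal{O}).$$
For the same reason, $\overline{H}:=\Lambda/t\Lambda$ is a Hopf subalgebra of $H$.

Let $F_i$ be the image of $\Lambda\cap t^{-i}\Lambda'$ in $\overline{H}$. Then $1\in F_0$ and $F_iF_j\subset F_{i+j}$. Also $\varepsilon(F_{-1})=0$, because $\varepsilon(t\Lambda')\subset t\mathcal{O}$.

By the theory of elementary divisors, $\Lambda$ has a basis $e_j$ such that $\Lambda'=\bigoplus_jt^{a_j}\mathcal{O}e_j$ for some integers $a_j$. Then $F_i$ is spanned by the images $\bar e_j$ with $a_j\leq i$. The coproduct sends $\Lambda\cap t^{-i}\Lambda'$ into
$$(\Lambda\otimes_{\mathcal{O}}\Lambda)\cap t^{-i}(\Lambda'\otimes_{\mathcal{O}}\Lambda').$$
The image of this module in $\overline{H}\otimes\overline{H}$ is spanned by the $\bar e_j\otimes\bar e_l$ with $a_j+a_l\leq i$. So the $F_i$ form a Hopf filtration of $\overline{H}$.

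Finally, $\Lambda'\not\subset\Lambda$, so some $a_j$ is negative and $F_{-1}\neq0$. Theorem \ref{local-th} gives a local left coideal subalgebra $R\neq k$ of $\overline{H}$, and hence of $H$.
\end{proof}

\subsection{Application to the Cartan matrix}

\begin{corol}\label{hopf-cor}
Suppose that one of the following holds:
\begin{enumerate}
\item there are infinitely many Hopf algebra maps $H'\to H$ for some finite-dimensional $H'$, for instance because a Hopf subalgebra of $H$ has infinite automorphism group;
\item $H$ has a Hopf filtration with non-zero negative part, for instance because it has a non-zero nilpotent Hopf ideal.
\end{enumerate}
Then the Cartan matrix of $H$ is singular. Moreover, the dimensions of all projective $H$-modules have a common divisor greater than $1$.
\end{corol}

\begin{proof}
A nilpotent Hopf ideal $J$ defines the Hopf filtration with $F_{-i}=J^i$ for $i>0$ and $F_i=H$ for $i\geq0$.

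In both cases, Theorems \ref{family-th} and \ref{local-th} give a local left coideal subalgebra $R\neq k$. Its unique simple module has a non-split self-extension. So the Cartan matrix is singular by Corollaries \ref{coideal-exact} and \ref{loop}.

Projective $H$-modules are projective over $R$ by Corollary \ref{coideal-exact}, and hence free, since $R$ is local. So $\dim R$ divides their dimensions.
\end{proof}

\section{Skew-primitive elements}\label{skew}

In this section $\operatorname{char}k=0$. For a group-like element $g\in H$, put
$$\mathcal{P}_g:=\{x\in H:\Delta(x)=x\otimes1+g\otimes x\}.$$
We say that $H$ has a non-trivial skew-primitive element if $\mathcal{P}_g\neq k(1-g)$ for some $g$. By the Taft--Wilson theorem \cite[Theorem 5.4.1]{Mon}, this holds for every pointed Hopf algebra that is not a group algebra. Such an element need not be nilpotent, so we use a commutative test algebra in place of a local one. The following lemma is standard.

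\begin{lemma}\label{commuting}
If $y\in\mathcal{P}_h$ commutes with $h$, then $y\in k(1-h)$.
\end{lemma}

\begin{proof}
The elements $h$ and $y$ generate a commutative Hopf subalgebra. By Cartier's theorem, it is the algebra of functions on a finite group, and so it is cosemisimple. The subcoalgebra spanned by $1,h,y$ is then cosemisimple, while its coradical is spanned by $1$ and $h$. So $y$ is a combination of $1$ and $h$, and the claim follows from $\varepsilon(y)=0$.
\end{proof}

\begin{theorem}\label{skew-th}
If $H$ has a non-trivial skew-primitive element, then its Cartan matrix is singular. In particular, Question \ref{question} has a positive answer for pointed Hopf algebras in characteristic zero.
\end{theorem}

\begin{proof}
Suppose that $\mathcal{P}_g\neq k(1-g)$. Conjugation by $g$ preserves $\mathcal{P}_g$ and has finite order. By Lemma \ref{commuting}, its fixed space is $k(1-g)$. So there is a non-zero $x\in\mathcal{P}_g$ with $gxg^{-1}=qx$, where $q$ is a root of unity of order $N\geq2$.

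The element $g^N$ commutes with $x$, and the $q$-binomial formula gives $x^N\in\mathcal{P}_{g^N}$. Hence $x^N\in k(1-g^N)$, again by Lemma \ref{commuting}.

Let $\Gamma=\langle g^N\rangle$, and let $K$ be the subalgebra generated by $\Gamma$ and $x$. It is a commutative left coideal subalgebra. Put $e=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$. Then $(ex)^N=ex^N=0$. On the other hand,
$$|\Gamma|\,\Delta(ex)=\sum_{\gamma\in\Gamma}\gamma x\otimes\gamma+\sum_{\gamma\in\Gamma}\gamma g\otimes\gamma x.$$
Conjugation by $g$ in the first tensor factor multiplies the first sum by $q$ and fixes the second. The first sum is non-zero, because distinct group-like elements are linearly independent. So $ex\neq0$.

Thus $\rad K\neq0=[K,K]$, and $K$ is not Hochschild trivial. The result follows from Corollary \ref{coideal-exact} and Theorem \ref{obstruction}.
\end{proof}

\begin{remark}
In characteristic $p$, the Hopf algebra $k[x]/(x^p-x)$, with $x$ primitive, is semisimple. So Theorem \ref{skew-th} needs characteristic zero. Its filtration by degree also shows that Theorem \ref{local-th} fails if we only assume the filtration to be non-trivial.
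\end{remark}

\end{document}
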